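\documentclass[aps,prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\proofof}[1]{\noindent\textit{Proof#1.}\ }
\newcommand{\finis}{\hfill$\square$\medskip}

\begin{document}

\title{Conductance law at the band center of wires and dots
with pure non--diagonal disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The zero--energy conductance $G$ of the square lattice with independent real
random hoppings is studied rigorously, at any disorder strength.
For wires of any odd width $M\ge3$, random hopping signs included, the
distribution of Mudry, Brouwer and Furusaki is proved as a local limit theorem.
For point contacts on an $L\times L$ dot, Verg\'es observed numerically the
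same distribution and extrapolated a finite mean conductance at $L=\infty$.
For hoppings with a bounded, piecewise continuous density and a finite mean,
the observed shape is proved and the finite limit is disproved.
The distribution is asymptotically $\mathcal A_L/(G\sqrt{1-G})$, and
$\langle G^2\rangle/\langle G\rangle=2/3+O(1/\ln L)$, but the amplitude obeys
$c/L\le\mathcal A_L\le C/\sqrt{\ln L}$.
The shape follows from two opposite inequalities, one given by positive
definiteness and the other by an imaginary gauge symmetry.
The mean conductance also vanishes between any finite contacts that are moved
apart, whatever the shape or parity of the cluster.
\end{abstract}

\maketitle

\section{Introduction}

The band center of a lattice with random hoppings has been known to be
exceptional since Dyson's study of the disordered chain \cite{dyson}.
The reason is chiral symmetry: on a bipartite lattice the equation $H\psi=0$
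splits into one equation for each sublattice.
Gade and Wegner predicted that this prevents localization in two dimensions
\cite{gade}. In a wire the outcome depends on the parity of the number of
channels \cite{bmsa}. For an odd number, Mudry, Brouwer and Furusaki \cite{mbf}
obtained from a weak--disorder Fokker--Planck equation the law
\begin{equation}
p(G)=\sqrt{\frac{\mathcal C}{\pi}}\;
\frac{e^{-\mathcal C u^2}}{G\sqrt{1-G}},\qquad u=\arcosh(G^{-1/2}),
\label{mbf}
\end{equation}
with $\mathcal C$ inversely proportional to the length $L$.

Verg\'es \cite{verges} tested Eq.~(\ref{mbf}) on a lattice with hoppings
$\pm1$. It fitted wires of width $M$, with $\mathcal CL$ linear in $M$.
It also fitted the conductance between two point contacts on a square dot,
a fact for which he asked for a theory. He extrapolated the dot data to a
universal distribution with $\mathcal C=0.0471$ and $\langle G\rangle=0.245$,
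and reported that fluctuating hopping moduli leave the trends unchanged.

Field theory describes the logarithm of a two--dimensional zero mode as a rough
Gaussian surface \cite{gll,mdh,mrf}. This argues against a finite limit, but
the description is exact only for specially correlated hoppings.
Rigorous work has dealt with localization in chiral strips \cite{shapiro} and
with wave packet spreading in chains \cite{markovic}. I know of no proof of
Eq.~(\ref{mbf}) for a nearest--neighbor wire with $M>1$ at fixed disorder, and
of no derivation of its shape for a dot with independent hoppings.

This paper proves four statements.
\begin{enumerate}
\item Equation (\ref{mbf}) is the exact asymptotic law of every wire of odd
width $M\ge3$, including the model of Ref.~\cite{verges}.
\item For continuous hoppings, $\lim_{L\to\infty}\mathcal CL$ grows at most
linearly with $M$.
\item For continuous hoppings, the dot has the distribution
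$\mathcal A_L/(G\sqrt{1-G})$ with a relative error that tends to zero,
although $\mathcal A_L\to0$.
\item For continuous hoppings, the mean conductance between finite contacts at
distance $d$ is $O(1/\sqrt{\ln d})$ on any cluster.
\end{enumerate}
The first rests on the theory of products of random matrices
\cite{lepage,benoist,bq}; see Ref.~\cite{gqx} for a recent local limit theorem
for the largest singular value. Here the middle one is needed.
The other three use Pfister's form of the Mermin--Wagner argument
\cite{pfister}, which is also a tool for random band matrices \cite{band}.
That argument alone only shows that a distribution is broad. The new step in
the third statement is to close it with an opposite inequality and an a priori
bound on the zero mode. This determines the shape.

Section II treats the chain. Section III defines the model and proves the gauge
inequality. Section IV gives exact expressions for the conductance.
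Section V contains the theorems, first for wires and then for two dimensions.
Section VI discusses their scope.

\section{Toy model}

In a chain at $E=0$, the amplitude on one sublattice is multiplied by a ratio of
two hoppings every two sites. Across the sample it changes by a factor
$\pm e^{x}$, with $x=\sum_n(-1)^n\ln|t_n|$, and $G=\sech^2x$ (see Section IV).
If $x$ has an even density $p_x$, then
\begin{equation}
p(G)=\frac{p_x(u)}{G\sqrt{1-G}} .
\label{shape}
\end{equation}
Thus Eq.~(\ref{mbf}) says that $x$ is Gaussian. The shape of $p(G)$ at
conductances of order one requires less, namely that $p_x$ be flat near the
origin. The same is true of the ratio
$\langle G^2\rangle/\langle G\rangle=\int\sech^4x\,dx\big/\int\sech^2x\,dx=2/3$.

Flatness does not follow from a central limit theorem. For hoppings $1$ and
$\sqrt2$ the variable $x$ lives on a lattice, and for hoppings $\pm1$ it
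vanishes. For wider wires such arithmetic obstructions must be excluded.

The chain also suggests a method that needs no sum of independent terms.
Changing each $\ln|t_n|$ by $(-1)^ns/L$ shifts $x$ by $s$. For a smooth
distribution this costs an entropy of order $s^2/L$. In two dimensions the
analogous cost will be $s^2/\ln L$.

\section{Non--diagonal disorder model}

Let $A$ and $B$ be the sites $(n,y)$ of the square lattice with $n+y$ even and
odd. Put $\chi=1$ on $A$ and $\chi=-1$ on $B$. On a cluster with open
boundaries,
\begin{equation}
H=\sum_{\langle ab\rangle}t_{ab}\,
\big(|a\rangle\langle b|+|b\rangle\langle a|\big),\qquad a\in A,\ b\in B .
\end{equation}
The $t_{ab}$ are independent copies of a real variable $t$.
Two hypotheses will be used.
\begin{itemize}
\item[(H1)] $t$ is not constant, and $|t|$ is bounded away from $0$ and
$\infty$.
\item[(H2)] $t$ has a bounded density $f$, continuous outside a finite set, and
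$\langle|t|\rangle<\infty$.
\end{itemize}
Random signs satisfy (H1). Box, Gaussian and log--normal hoppings satisfy (H2).
Random signs with a modulus uniform in an arbitrarily short interval around $1$
satisfy both. Positive constants $c,C,\kappa$ may change from line to line.
They depend only on the law of $t$ and, in the proof of Theorem \ref{wire},
on $M$. Distances $|r-r'|$ are $\ell^1$ distances.

For a real function $\theta$ on the sites, the imaginary gauge transformation
\cite{mdh,mrf} is
\begin{equation}
H^\theta=e^{\theta\chi}He^{\theta\chi},\qquad
t_{ab}\to e^{\theta(a)-\theta(b)}\,t_{ab}.
\end{equation}
It sends a solution $\psi$ of $H\psi=0$ supported on $A$ to $e^{-\theta}\psi$.

Since $f$ may have jumps, the transformation will act on only some of the
bonds, as in Refs.~\cite{isv,milos}.
Let $w$ have density $\rho(w)\propto(1-w^2)^{20}$ on $[-1,1]$.
Under (H2) there is a $\delta>0$ such that $t$ can be generated as follows.
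With probability $q\le10^{-3}$ the bond is \emph{rigid} and $t=t^0$.
Otherwise it is \emph{soft} and $t=t^0e^{\delta w}$, with $w$ independent of
$t^0$. The types and the values $t^0$ will be called the \emph{labels}.

To see this, take a continuous, compactly supported $f_1\ge0$ lying below the
density of $(\operatorname{sign}t,\ln|t|)$, and $\eta>0$, such that
$(f_1-\eta)_+$ has mass at least $0.999$. Choose $\delta$ so that $f_1$ varies
by less than $\eta$ over a distance $\delta$. The convolution of $(f_1-\eta)_+$
with the law of $\delta w$ is then at most $f_1$. It is the soft part, and the
remainder is the rigid part.

\begin{lemma}\label{gauge}
Assume (H2). Let $\alpha_e\ge0$ be fixed numbers, finitely many of them nonzero,
with $\mathcal S=\sum_e\alpha_e^2>0$.
Let $\mathcal E$ be an event and $\theta$ a function, both determined by the
labels. Suppose that on $\mathcal E$, $\theta$ is constant across rigid bonds
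and changes by at most $\alpha_e$ across a soft bond $e$.
Let $F_s(H)\in[0,1]$ satisfy $F_0(H^{s\theta})=F_s(H)$ on $\mathcal E$ for all
real $s$. Then
\begin{equation}
\langle F_0\rangle\le
e^{\kappa s^2\mathcal S}\sqrt{\langle F_s\rangle\langle F_{-s}\rangle}
+\Prob(\mathcal E^c)
+C\Big(\sum_e\frac{\alpha_e^4}{\mathcal S^2}\Big)^4+C\sum_e(s\alpha_e)^{16}.
\label{pf}
\end{equation}
\end{lemma}

\proofof{}
Fix labels in $\mathcal E$. The map $H\to H^{\pm s\theta}$ is a shift
$w_e\to w_e\pm h_e$ with $|h_e|\le|s|\alpha_e/\delta$. Put
\[
J=\prod_e\frac{\rho(w_e+h_e)\rho(w_e-h_e)}{\rho(w_e)^2}.
\]
The Cauchy--Schwarz inequality for the average over $w$ gives
$\langle F_0\sqrt J\rangle_w\le
(\langle F_s\rangle_w\langle F_{-s}\rangle_w)^{1/2}$.

Let $Y_e=(1-|w_e|)^{-2}$, which has a finite eighth moment.
If $h_e^2Y_e\le1/2$ for every $e$, then
\[
J=\prod_e\Big(1-\frac{h_e^2}{(1-w_e)^2}\Big)^{20}
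\Big(1-\frac{h_e^2}{(1+w_e)^2}\Big)^{20}
\ge\exp\Big(-80\sum_eh_e^2Y_e\Big).
\]
By Markov's inequality, this condition fails with probability at most the last
term of (\ref{pf}). By the Marcinkiewicz--Zygmund inequality, the eighth moment
of $\sum\alpha_e^2(Y_e-\langle Y\rangle)$ is at most $C(\sum\alpha_e^4)^4$.
So $\sum\alpha_e^2Y_e>(\langle Y\rangle+1)\mathcal S$ has probability at most
the third term of (\ref{pf}).
Outside these two events, $\sqrt J\ge e^{-\kappa s^2\mathcal S}$.
Average over the labels and use Cauchy--Schwarz once more. \finis

\begin{lemma}\label{disc}
Assume (H2). Let $z$ be a site and $d\ge C$. Let $F_s(H)\in[0,1]$ satisfy
$F_0(H^{s\theta})=F_s(H)$ for every $\theta$ that equals $1$ for
$|r-z|\le\sqrt d$ and $0$ for $|r-z|\ge d$. Then, on any cluster and for
$|s|\le\ln d$,
\begin{equation}
\langle F_0\rangle\le
e^{\kappa s^2/\ln d}\sqrt{\langle F_s\rangle\langle F_{-s}\rangle}+Cd^{-4}.
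\end{equation}
\end{lemma}

\proofof{}
Give labels to all bonds of $\mathbb Z^2$. Let $\Delta(r)\le|r-z|$ be the least
number of soft bonds on a path from $z$ to $r$.
The probability that some self--avoiding path of length $n$ from $z$ has more
than $n/2$ rigid bonds is at most
\begin{equation}
4\cdot3^{n-1}2^nq^{n/2}\le2e^{-n}.
\label{peierls}
\end{equation}
Hence the event $\mathcal E$ that $\Delta(r)\ge|r-z|/2$ for all
$|r-z|\ge\sqrt d$ fails with probability at most $Ce^{-\sqrt d}$.

Let $\theta=1$ for $\Delta\le\sqrt d$ and $\theta=0$ for $\Delta\ge d/2$, with
$\theta$ linear in $\ln\Delta$ in between. It is constant across rigid bonds,
and on $\mathcal E$ it has the required boundary values.
Let $R_e$ be the larger distance from $z$ of the two ends of $e$.
On $\mathcal E$ we may take $\alpha_e=C/(R_e\ln d)$ for $\sqrt d<R_e\le2d$,
and $\alpha_e=0$ otherwise. Then $\mathcal S$ is of order $1/\ln d$,
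$\sum\alpha_e^4/\mathcal S^2\le C/d$ and $\sum(s\alpha_e)^{16}\le Cd^{-7}$.
Apply Lemma \ref{gauge}. \finis

\section{Conductance calculation}

Conductances are given by the Landauer formula in units of $e^2/h$.

\subsection{Wires}

The sample occupies columns $1\le n\le L$ of an infinite strip of width $M$.
Bonds with both ends in the sample are random. All other hoppings are $1$.

Each horizontal bond between columns $n$ and $n+1$ has one end in $A$ and one in
$B$. For a solution at $E=0$, let $v_n(y)$ be its value at the $A$ end of the
bond in row $y$. Let $\tilde v_n(y)$ be $\pm t$ times its value at the $B$ end,
with the plus sign when that end is on the right. Then $v_n=T_nv_{n-1}$, where
$T_n$ leaves $v(y)$ unchanged if $(n,y)\in A$, and otherwise acts as
\begin{equation}
v(y)\to-\frac{t_Wv(y)+t_Nv(y+1)+t_Sv(y-1)}{t_E}.
\label{T}
\end{equation}
Here $t_W,t_N,t_S,t_E$ are the hoppings at the $B$ site $(n,y)$, and missing
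neighbors are omitted. Each bond has just one $B$ end, so the $T_n$ are
independent. Green's identity conserves $\tilde v_n\cdot v_n$, so $\tilde v$
evolves with the inverse transpose of $T_n$.
The current is proportional to $\operatorname{Im}v^\dagger\tilde v$.

In a lead the solutions are $e^{\pm i(\pi-k)n}\sin ky$ with $k=\pi j/(M+1)$,
$1\le j\le M$. All of them propagate. The two directions of motion give two
subspaces on which the current has opposite definite signs and which are
orthogonal for the current form. Each is therefore a graph over $v$.
They are exchanged by complex conjugation, and also by $\chi$, which reverses
the sign of $\tilde v$. So they have the form $\tilde v=\pm iZv$ with $Z$ real.
Orthogonality makes $Z$ symmetric, and definiteness allows the choice $Z>0$.

Use the variables $Z^{1/2}v$ and $Z^{-1/2}\tilde v$ in each lead, and put
\begin{equation}
\mathcal T=Z_{\rm right}^{1/2}\,T_L\cdots T_1\,Z_{\rm left}^{-1/2}.
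\end{equation}
Write $x_1(g)\ge\dots\ge x_M(g)$ for the logarithms of the singular values of a
matrix $g$. The singular value decomposition of $\mathcal T$ separates the
channels. In each channel the reflection and transmission amplitudes satisfy
$e^{x_j}(1+\mathsf r)=\mathsf t=e^{-x_j}(1-\mathsf r)$. This gives the familiar
chiral form \cite{mbf}
\begin{equation}
G=\sum_{j=1}^M\sech^2x_j(\mathcal T).
\label{Gwire}
\end{equation}

\subsection{Point contacts}

Attach ideal chains to disjoint sets of sites $P$ (source) and $Q$ (drain) of a
finite cluster. They produce a self--energy $-i\Gamma$, where $\Gamma$ is
diagonal with entries $\gamma_r=1$ on $P\cup Q$ and zero elsewhere.
For any positive couplings,
\begin{equation}
G=4\sum_{r\in P,\,r'\in Q}\gamma_r\gamma_{r'}|R_{rr'}|^2,\qquad
R=(i\Gamma-H)^{-1}.
\end{equation}
The kernel of $i\Gamma-H$ consists of zero modes that vanish on all contacts.
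They decouple, and $R$ is taken on their orthogonal complement.

Suppose that $H$ has a single zero mode $\psi$, supported on $A$, and that
$P=\{r\}$ and $Q=\{r'\}$ lie in $A$. The $A$ component of $R|r\rangle$ is a
multiple of $\psi$. Projecting on $\psi$ gives
$iR_{r'r}=\psi_r\psi_{r'}/(\psi_r^2+\psi_{r'}^2)$. Hence, as in
Ref.~\cite{verges},
\begin{equation}
G=\sech^2(X_r-X_{r'}),\qquad X_r=\ln|\psi_r| .
\label{Gdot}
\end{equation}

For general contacts let $G_s$ be the conductance with $\gamma_r=e^{-2s\chi_r}$
on $P$ and $\gamma_r=1$ on $Q$. It equals the conductance of $H^{s\theta}$ with
unit couplings whenever $\theta=1$ on $P$ and $\theta=0$ on $Q$. It obeys
\begin{equation}
0\le G_s\le|P|,\qquad \int_{-\infty}^\infty G_s\,ds\le2|P| .
\label{sumrule}
\end{equation}
Indeed, $R^\dagger=-\chi R\chi$ and $R-R^\dagger=-2iR\Gamma R^\dagger$ give
\[
\beta_r:=i\gamma_rR_{rr}=\sum_{r'\in P\cup Q}\gamma_r\gamma_{r'}|R_{rr'}|^2
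\ge\beta_r^2 .
\]
So $0\le\beta_r\le1$ and $G_s\le\sum_{r\in P}4\beta_r(1-\beta_r)\le|P|$.
Moreover, $\partial_sR=-iR(\partial_s\Gamma)R$ gives
\[
\partial_s\sum_{r\in P}\chi_r(1-2\beta_r)
=4\sum_{r\in P}\beta_r-4\sum_{r,r'\in P}\gamma_r\gamma_{r'}|R_{rr'}|^2=G_s .
\]
The sum being differentiated lies in $[-|P|,|P|]$, which proves
(\ref{sumrule}).

\section{Results}

\subsection{Wide disordered wires}

Let $u=\arcosh\big(\min(G,1)^{-1/2}\big)$.

\begin{theorem}\label{wire}
Assume (H1) and let $M=2m+1\ge3$. There is a $\sigma=\sigma_M>0$ such that, for
each fixed $b>0$ and uniformly in $u_1\ge0$,
\begin{equation}
\Prob(u_1\le u\le u_1+b)=\frac{2}{\sqrt{2\pi\sigma^2L}}
\int_{u_1}^{u_1+b}e^{-y^2/2\sigma^2L}\,dy+o(L^{-1/2}).
\label{llt}
\end{equation}
\end{theorem}

This is Eq.~(\ref{mbf}) with $\mathcal C=1/(2\sigma^2L)$.
The error is uniform, and $G=\sech^2u$ up to exponentially small corrections
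in the mean (see the end of the proof). So (\ref{llt}) can be summed against
powers of $\sech u$, or over $O(\sqrt L)$ unit intervals. This gives
\begin{equation}
\langle G\rangle\sim\sqrt{\frac{2}{\pi\sigma^2L}},\qquad
\frac{\langle G^2\rangle}{\langle G\rangle}\to\frac23,\qquad
\ln G_{\rm med}\sim-2z_0\sigma\sqrt L ,
\end{equation}
where $G_{\rm med}$ is the median and $z_0=0.6745\ldots$ is the upper quartile
of the standard Gaussian. In particular
$\langle G\rangle\ln(1/G_{\rm med})\to1.076\ldots$, independently of the width
and of the disorder. The fits published in Ref.~\cite{verges} correspond to
$1.10$ for $M=9$ and $1.13$ for $M=19$.

\medskip
\proofof{ of Theorem \ref{wire}}
Put $g_k=T_{2k+1}T_{2k}$, $N=\lfloor(L-2)/2\rfloor$ and $S_N=g_N\cdots g_1$.
The $g_k$ are independent with a common, compactly supported law $\mu$.
We have $\mathcal T=US_NV$, where $U$ and $V$ are independent of the $g_k$ and
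are bounded together with their inverses. We condition on $U$ and $V$.

\emph{Zariski density.}
Let $(n,y)\in B$, and change one vertical hopping at this site to another value
in the support of $t$. By (\ref{T}), both $T_n^{-1}T_n'$ and $T_n'T_n^{-1}$ have
the form $1+c'E_{y,y\pm1}$, with $c'\ne0$ and $E_{y,y'}$ a matrix unit.
Every row has a $B$ site in column 2 or in column 3. So for each $y$ and each
admissible sign, such a matrix equals $g^{-1}g'$ or $g'g^{-1}$ for some
$g,g'\in\operatorname{supp}\mu$.

Normalize the matrices by the real root $(\det g)^{1/M}$, and consider the
semigroup that they generate. Its Zariski closure is a group. It contains all
powers of the above unipotent matrices, hence the one--parameter groups through
them. These generate $\mathrm{SL}_M(\mathbb R)$.

\emph{Quoted results.}
For a compactly supported $\mu$ with this density property the following facts
are known; see Ref.~\cite{bq}, Chapters 7 and 10--16, and
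Refs.~\cite{lepage,benoist,gm}.
\begin{itemize}
\item[(R1)] The Lyapunov exponents satisfy $\lambda_1>\dots>\lambda_M$. For each
$\eta>0$, $\Prob(|x_j(S_N)-N\lambda_j|>\eta N)\le Ce^{-cN}$.
\item[(R2)] For each $\eta>0$, uniformly in $N\ge\ell$ and in unit vectors
$\omega\in\Lambda^k\mathbb R^M$,
\[
\Prob\big(\|\Lambda^kS_N\,\omega\|\le e^{-\eta\ell}\|\Lambda^kS_N\|\big)
\le Ce^{-c\ell}.
\]
\item[(R3)] Let $\mathsf j(h)$ be the ordered vector of logarithms of the moduli
of the eigenvalues of $h$. Call $h$ loxodromic if its entries are distinct.
The vectors $\mathsf j(hh')-\mathsf j(h)-\mathsf j(h')$, with $h,h',hh'$
loxodromic elements of the semigroup, generate a dense subgroup of the
hyperplane of vectors with zero sum.
\item[(R4)] There is a unique stationary measure $\nu$ on complete flags $F$.
Let $\omega_k$ be a unit wedge vector of the $k$--dimensional space of $F$.
The cocycle
\[
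\zeta(g,F)=\ln\|\Lambda^{m+1}g\,\omega_{m+1}\|-\ln\|\Lambda^mg\,\omega_m\|
\]
has mean $\lambda_{m+1}$. Suppose that this mean is zero and that, for
$\tau\ne0$, there is no continuous $\varphi$ of modulus one on
$\operatorname{supp}\nu$ and no real $\vartheta$ with
\begin{equation}
e^{i\tau\zeta(g,F)}\varphi(gF)=e^{i\vartheta}\varphi(F),\qquad
g\in\operatorname{supp}\mu,\ F\in\operatorname{supp}\nu .
\label{per}
\end{equation}
Then the operators
$\mathcal P_\tau\varphi(F)=\langle e^{i\tau\zeta(g,F)}\varphi(gF)\rangle$, acting
on H\"older functions of small exponent, are analytic in $\tau$ and have
spectral radius less than $1$ for real $\tau\ne0$. Near $\tau=0$ they have a
spectral gap and a simple leading eigenvalue $1-\sigma^2\tau^2+O(\tau^3)$, with
$\sigma>0$.
\end{itemize}

\emph{Zero mean.}
Inverting (\ref{T}) exchanges $t_W$ and $t_E$. So for a column in the interior
$T_n^{-1}$ has the law of $T_n$. Consequently $S_N^{-1}$ has the law of
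$T_2T_3\cdots T_{2N+1}$, which up to bounded factors at its ends is a product
of the same kind as $S_N$. Therefore $\lambda_j=-\lambda_{M+1-j}$, and
$\lambda_{m+1}=0$.

\emph{No periodicity.}
Suppose that (\ref{per}) holds. The support of $\nu$ is closed and invariant,
and hence Zariski dense in the flags. It thus contains the attracting flag
$F_h$ of every loxodromic $h$ in the semigroup. At this fixed point
$\zeta(h,F_h)=\mathsf j_{m+1}(h)$. If $h$ is a product of $n$ factors,
(\ref{per}) gives $\tau\mathsf j_{m+1}(h)\equiv n\vartheta$ modulo $2\pi$.
Then $\tau[\mathsf j_{m+1}(hh')-\mathsf j_{m+1}(h)-\mathsf j_{m+1}(h')]$ lies in
$2\pi\mathbb Z$, which contradicts (R3).

The characteristic function of $\zeta(US_N,F)$ is
$\mathcal P_\tau^N[e^{i\tau\zeta(U,\cdot)}](F)$. The usual Fourier inversion
based on (R4) now gives, for each bounded interval $I$,
\begin{equation}
\sqrt{4\pi\sigma^2N}\;\Prob\big(\zeta(US_N,F)\in y+I\big)
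=|I|\,e^{-y^2/4\sigma^2N}+o(1),
\label{cocycle}
\end{equation}
uniformly in $y$, $F$ and $U$.

\emph{From the cocycle to the singular value.}
Let $\ell=\lfloor N^{1/4}\rfloor$, $h=S_\ell V$ and $h'=Ug_N\cdots g_{\ell+1}$.
Let $F$ be the flag of left singular vectors of $h$, which is independent of
$h'$. The singular value decomposition of $h$ gives
\[
\|\Lambda^kh'\,\omega_k\|\le\frac{\|\Lambda^k(h'h)\|}{\|\Lambda^kh\|}
\le\|\Lambda^kh'\,\omega_k\|+e^{x_{k+1}(h)-x_k(h)}\|\Lambda^kh'\| .
\]
By (R1) and (R2), the last term is at most
$Ce^{-c\ell}\|\Lambda^kh'\,\omega_k\|$, except with probability $Ce^{-c\ell}$.
Taking $k=m$ and $k=m+1$, we find outside that event
\[
x:=x_{m+1}(\mathcal T)=x_{m+1}(h)+\zeta(h',F)+O(e^{-c\ell}).
\]
Condition on $h$ and apply (\ref{cocycle}) to $h'$. Since
$x_{m+1}(h)=O(\ell)=o(\sqrt L)$ and $2N=L+O(1)$,
\begin{equation}
\sqrt{2\pi\sigma^2L}\;\Prob(x\in y+I)=|I|\,e^{-y^2/2\sigma^2L}+o(1),
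\label{xllt}
\end{equation}
uniformly in $y$.

Finally, for small $\eta$, (R1) shows that $|x|\le\eta L$ and
$|x_j(\mathcal T)|\ge3\eta L$ for all $j\ne m+1$, except with probability
$Ce^{-cL}$. Then (\ref{Gwire}) gives $G=(1+O(e^{-4\eta L}))\sech^2x$ and
$u=|x|+O(e^{-2\eta L})$. This proves (\ref{llt}). \finis

For continuous hoppings, the linear dependence on the width fitted in
Ref.~\cite{verges} holds as an upper bound.

\begin{theorem}\label{width}
Assume (H1) and (H2). For all odd $M\ge3$ we have $\sigma_M^2\ge c/M$, and hence
$\lim_{L\to\infty}L\langle G\rangle^2\le CM$.
\end{theorem}

\proofof{}
Let $\Delta(r)$ be the least number of soft bonds on a path in the sample from
column 1 to $r$. By (\ref{peierls}), $\Delta\ge(L-1)/2$ on column $L$, except
with probability $CMe^{-L}$. Put $\theta=(1-2\Delta/(L-1))_+$, and extend it by
$1$ and $0$ to the two leads. The transformation $H\to H^{s\theta}$ leaves the
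leads unchanged and multiplies $\mathcal T$ by $e^s$.

Apply Lemma \ref{gauge} with $\alpha_e=2/(L-1)$ on the sample, with $F_s$ the
indicator of $|x+s|\le1$, and with $s=\sqrt L$. We have
$\mathcal S\le8ML/(L-1)^2$, and the error terms are $o(L^{-1/2})$ at fixed $M$.
By (\ref{xllt}), the limit $L\to\infty$ gives
$1\le e^{8\kappa M}e^{-1/2\sigma^2}$, where $\kappa$ does not depend on $M$.
\finis

\subsection{Two dimensional system}

Consider the dot $\{1,\dots,L\}^2$ with $L$ odd. It has $N=(L^2-1)/2$ sites in
$B$ and $N+1$ in $A$. Let $K$ be the matrix with entries $K_{ba}=t_{ab}$.
A path that runs through the rows in alternating directions visits every site,
and begins and ends in $A$. Removing any $a\in A$ from it leaves paths with even
numbers of sites, which have perfect matchings. So every maximal minor of $K$ is
a nonzero polynomial in the hoppings. Under (H2) the zero mode is therefore
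almost surely unique, supported on $A$, and nonzero at every site of $A$.

As in Ref.~\cite{verges}, the statistics runs over the positions of the contacts
as well as over the disorder. Let $r,r'$ be independent and uniform in $A$, and
let $G$ be given by (\ref{Gdot}), so that $u=|X_r-X_{r'}|$.
The event $r=r'$ has probability $O(L^{-2})$, which is below the errors that
follow.

\begin{theorem}\label{dot}
Assume (H2). For all large odd $L$ there is a number $\mathcal A_L$ with
\begin{equation}
\frac cL\le\mathcal A_L\le\frac{C}{\sqrt{\ln L}}
\label{amp}
\end{equation}
such that, for all $0\le u_1\le u_2$,
\begin{equation}
\int_{u_1}^{u_2}e^{-\kappa y^2/\ln L}dy-CL^{-1/7}
\le\frac{\Prob(u_1\le u\le u_2)}{2\mathcal A_L}
\le u_2-u_1+CL^{-1/7}.
\label{squeeze}
\end{equation}
Consequently, for each fixed $k>0$,
\begin{equation}
\langle G^k\rangle=\mathcal A_L\Big[\int_{-\infty}^\infty\sech^{2k}y\,dy
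+O(1/\ln L)\Big].
\label{moments}
\end{equation}
In particular $\langle G\rangle\to0$ and
$\langle G^2\rangle/\langle G\rangle=2/3+O(1/\ln L)$.
\end{theorem}

Since $2\,|du|=|dG|/(G\sqrt{1-G})$, the theorem says that, at resolution
$L^{-1/7}$ in $u$,
\begin{equation}
\frac{\mathcal A_L\,e^{-\kappa u^2/\ln L}}{G\sqrt{1-G}}
\lesssim p(G)\lesssim\frac{\mathcal A_L}{G\sqrt{1-G}} .
\end{equation}
The lower bound has the form of the wire law (\ref{mbf}). The two bounds agree
asymptotically in the whole range $G\ge\exp[-o(\sqrt{\ln L})]$.

Lemma \ref{disc} has an additive error and does not apply to nearby contacts.
To obtain a relative estimate we must first show that $\mathcal A_L$ is not too
small. This needs a bound on the variation of the zero mode.
For $b\in B$ let $m_b$ be the largest $X_a$ among the neighbors of $b$, and put
\begin{equation}
\mathcal V=\sum_{\langle ab\rangle}(m_b-X_a).
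\end{equation}
All terms are nonnegative. For two neighbors $a,a'$ of $b$,
\begin{equation}
|X_a-X_{a'}|\le(m_b-X_a)+(m_b-X_{a'}).
\label{step}
\end{equation}

\begin{lemma}\label{variation}
Under (H2), $\Prob(\mathcal V\ge\lambda)\le C^{L^2}e^{-\lambda/8}$ for all
$\lambda>0$.
\end{lemma}

\proofof{}
We use $\psi$ as an integration variable, as in the Kac--Rice formula.
Fix a site $o\in A$ and, for each $b$, a neighbor $\pi(b)$. There are at most
$(N+1)4^N$ choices. Consider the event that $|\psi|$ is largest at $o$, that
$X_{\pi(b)}=m_b$ for all $b$, and that $\mathcal V\ge\lambda$.
Normalize $\psi_o=1$, so that all $X_a\le0$.

Fix all hoppings other than $t_b:=t_{\pi(b)b}$. The equation $K\psi=0$ expresses
these $N$ hoppings through the $N$ free components of $\psi$:
\[
t_b=-\sum_{a\ne\pi(b)}t_{ab}\,\psi_a/\psi_{\pi(b)} .
\]
Differentiating $K\psi=0$ shows that the Jacobian of this map has modulus
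$|\det K^o|\prod_be^{-m_b}$, where $K^o$ is $K$ without column $o$.
On our event $|t_b|\le\sum_{a\ne\pi(b)}|t_{ab}|$. Hadamard's inequality then gives
\[
|\det K^o|\le\prod_b\Big(2\sum_{a\ne\pi(b)}|t_{ab}|\Big).
\]
The right side does not depend on $\psi$, and its mean is at most
$(6\langle|t|\rangle)^N$. The joint density of the $t_b$ is at most
$\|f\|_\infty^N$. We change variables from the $t_b$ to $\psi$, and then to the
signs of $\psi$ and the $X_a$. The area formula bounds the probability of our
event by
\begin{equation}
\big(12\|f\|_\infty\langle|t|\rangle\big)^N
\int_{X\le0,\ \mathcal V\ge\lambda}
\exp\Big(\sum_aX_a-\sum_bm_b\Big)\prod_{a\ne o}dX_a .
\label{kr}
\end{equation}

Take any matching of $B$ into $A$ along bonds. The unmatched site has
$X_a\le0$, so the exponent in (\ref{kr}) is at most minus the sum of $m_b-X_a$
over the matching. One such matching pairs rows $2j$ and $2j+1$ in every column,
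and columns $2j$ and $2j+1$ in the first row. This matching and its three
rotations by right angles cover every bond. Averaging over the four shows that
the exponent is at most $-\mathcal V/4\le-\lambda/8-\mathcal V/8$.

By (\ref{step}), $\mathcal V$ is at least the sum of the moduli of the $N$
increments of $X$ along the path through all sites described above. With these
increments as variables, $\int e^{-\mathcal V/8}\prod dX_a\le16^N$.
Summing over $o$ and $\pi$ proves the lemma. \finis

\proofof{ of Theorem \ref{dot}}
Let $\epsilon=L^{-1/6}$ and $\phi(y)=\epsilon^{-1}(1-|y|/\epsilon)_+$. Define
\begin{equation}
p_\epsilon(s)=\langle\phi(X_r-X_{r'}-s)\rangle,\qquad
\mathcal A_L=p_\epsilon(0),
\end{equation}
where the average includes $r$ and $r'$. The function $p_\epsilon$ is even,
because $r$ and $r'$ can be exchanged.

\emph{Upper bound on $p_\epsilon$.}
For a given sample, let $\epsilon\,n(y)$ be the fraction of the sites of $A$
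with $y\le X_a\le y+\epsilon$. Then
\begin{equation}
p_\epsilon(s)=\Big\langle\int n(y)\,n(y-s)\,dy\Big\rangle
\le\Big\langle\int n(y)^2dy\Big\rangle=\mathcal A_L .
\label{upper}
\end{equation}

\emph{Lower bound on $\mathcal A_L$.}
By Lemma \ref{variation}, $\mathcal V\le C_1L^2$ with probability at least
$1/2$, for a suitable constant $C_1$. Join $r$ to $r'$ by a horizontal segment
followed by a vertical one. A given bond is used by at most a fraction $2/L$ of
the pairs. By (\ref{step}), the mean of $|X_r-X_{r'}|$ over pairs is then at most
$2C_1L$. So half of the values $X_a$ lie in one interval of length $8C_1L$, and
$n$ has mass at least $1/2$ on an interval of length $8C_1L+1$.
Cauchy--Schwarz gives $\int n^2\ge c/L$. Hence $\mathcal A_L\ge c/L$.

\emph{Lower bound on $p_\epsilon$.}
Put $d=L^{1/3}$. For a fixed pair with $|r-r'|\ge d$, Lemma \ref{disc} applies
with $z=r$ and $F_s=\epsilon\,\phi(X_r-X_{r'}-s)$. Indeed, the transformation
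lowers $X_r-X_{r'}$ by $s$. The remaining pairs are a fraction at most
$CL^{-4/3}$ of the total. Average over pairs, using Cauchy--Schwarz and
$p_\epsilon(-s)=p_\epsilon(s)$. For $|s|\le\frac13\ln L$ this gives
\[
\epsilon\mathcal A_L\le e^{\kappa s^2/\ln L}\,\epsilon\,p_\epsilon(s)+CL^{-4/3}.
\]
Since $\mathcal A_L\ge c/L$, the additive error becomes a relative one:
\begin{equation}
p_\epsilon(s)\ge\mathcal A_L\,(1-CL^{-1/6})\,e^{-\kappa s^2/\ln L}.
\label{lower}
\end{equation}

\emph{Conclusion.}
The kernel $\phi$ has unit mass and vanishes outside $(-\epsilon,\epsilon)$. So
\[
2\int_{u_1+\epsilon}^{u_2-\epsilon}p_\epsilon(s)\,ds
\le\Prob(u_1\le u\le u_2)\le
2\int_{u_1-\epsilon}^{u_2+\epsilon}p_\epsilon(s)\,ds ,
\]
the left side being omitted if $u_2-u_1<2\epsilon$. Insert (\ref{upper}) and
(\ref{lower}). We may enlarge $\kappa$ so that $\kappa\ge9$, and then the
integral of $e^{-\kappa s^2/\ln L}$ over $s>\frac13\ln L$ is at most $1/L$.
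This proves (\ref{squeeze}). Taking $u_1=0$ and $u_2\to\infty$ in its left
inequality gives the upper bound in (\ref{amp}). Equation (\ref{moments})
follows by inserting (\ref{squeeze}) in
$\langle G^k\rangle=-\int_0^\infty\Prob(u\le y)\,d(\sech^{2k}y)$. \finis

Reference \cite{verges} left open the scaling of clusters with an even number of
sites, and expected little change for wider but finite contacts.
The decay of the mean conductance holds in both cases, and for fixed positions
of the contacts.

\begin{theorem}\label{contacts}
Assume (H2). Take any finite cluster of the square lattice and $d\ge C$.
Suppose that the source $P$ lies within distance $\sqrt d$ of a site $z$, and
that the drain $Q$, of any size, lies at distance at least $d$ from $z$. Then
\begin{equation}
\langle G\rangle\le\frac{C\,|P|}{\sqrt{\ln d}} .
\end{equation}
\end{theorem}

\proofof{}
Apply Lemma \ref{disc} to $F_s=G_s/|P|$. For $|s|\le\sqrt{\ln d}$,
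\[
\langle G\rangle\le\tfrac12e^\kappa\langle G_s+G_{-s}\rangle+C|P|d^{-4}.
\]
Average over this range of $s$ and use (\ref{sumrule}). \finis

\section{Discussion}

The wire law (\ref{mbf}) needs neither weak disorder nor many channels.
It holds for three or more channels in odd number, even when the hoppings are
only signs and the matrices $T_n$ have integer entries. The arithmetic
obstructions of the chain do not survive the coupling between channels.

The reappearance of this law in a dot has a different origin. Averaging over the
two contacts makes the distribution of $X_r-X_{r'}$ positive definite, so it
cannot rise above its value at zero. The imaginary gauge symmetry prevents it
from falling faster than a Gaussian with variance of order $\ln L$.
It is thus flat near the origin, and Eq.~(\ref{shape}) gives the observed shape.

The same argument excludes a limiting universal distribution. The amplitude
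$\mathcal A_L$ plays the role of $\sqrt{\mathcal C/\pi}$, so the effective
$\mathcal C$ is $O(1/\ln L)$ and cannot tend to $0.0471$. By (\ref{squeeze}), the
variance of the logarithm of the weight ratio is at least $c\ln L$, and the median
conductance is at most $\exp(-c\sqrt{\ln L})$. A logarithmic decay would be hard
to tell from saturation at the sizes $L\le799$ of Ref.~\cite{verges}.

Three questions remain open.
First, Theorems \ref{width}--\ref{contacts} require a density. They cover
arbitrarily small continuous fluctuations of the hopping moduli, but not moduli
exactly equal to one.
Second, the bounds (\ref{amp}) are far apart, and the tail of $X_r-X_{r'}$ has
not been shown to be Gaussian. The running coupling of the field theory
\cite{gll,mdh} suggests, without proof, that $\mathcal A_L$ is of order $1/\ln L$.
Third, nothing is claimed for contacts as wide as the dot. Simulations find a
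finite conductance in that geometry \cite{verges,markos}, and this is compatible
with the results above.

\end{document}
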